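# A short proof that low-degree polynomials extract from local sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alrabiah, Chattopadhyay, Goodman, Li and Ribeiro proved that degree-$r$ polynomials over $\mathbb F_2$ can extract from $n$-bit local sources of min-entropy $\Theta((n\log n)^{1/r})$, and no less. We give short, self-contained proofs of both directions, including the versions with growing degree and locality. The upper bound is one induction based on Pascal's rule. The lower bound is a greedy construction based on the pigeonhole principle. We also obtain error $2^{-k/128}$ at min-entropy $k$, for every degree and locality.

## 1. Introduction

Logarithms are in base 2. We assume $n\ge2$, as the case $n=1$ is trivial. Let $\mathcal P_r$ be the space of functions $\mathbb F_2^n\to\mathbb F_2$ of degree at most $r$.

A *source* is a random variable $X$ on $\mathbb F_2^n$. Its *min-entropy* is $H_\infty(X)=-\log\max_x\Pr[X=x]$. It is *$d$-local* if it is a function of independent uniform bits and each coordinate depends on at most $d$ of them. A function $f$ is an *$\varepsilon$-extractor* for a family of sources if $|\Pr[f(X)=1]-\frac12|\le\varepsilon$ for every $X$ in the family.

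**Main Theorem** ([1, Theorem 1]). *For all $d\ge1$ and $r\ge2$ there are $C,c>0$ such that, for every $n$:*

1. *Some $f\in\mathcal P_r$ is a $2^{-ck}$-extractor for $d$-local sources of min-entropy $k\ge C(n\log n)^{1/r}$.*
2. *Every $f\in\mathcal P_r$ is constant on some $d$-local source of min-entropy at least $c(n\log n)^{1/r}$.*

### Previous results and proofs

In this subsection $C$ and $c$ are absolute constants.

**Upper bound.** Theorem 1.1 of [1] says that, with probability at least $0.99$, a random $f\in\mathcal P_r$ extracts from $d$-local sources with
$$k\ge C2^dd^2r(2^dn\log n)^{1/r},\qquad \varepsilon=2^{-ck/(r^32^dd^2)}.$$
The proof reduces local sources, in two stages, to local non-oblivious bit-fixing sources. It then applies the Reed–Muller list-size theorem of Kaufman, Lovett and Porat [8].

The best and simplest subsequent proof that I know is due to Alrabiah, Goodman, Mosheiff and Ribeiro [2]. It gives
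$$k\ge Cr(2^dn+dn\log n)^{1/r},\qquad \varepsilon=2^{-ck/r}.$$
They take a union bound over sources and use the leftover hash lemma to reduce each source to the uniform one. The uniform case is a theorem of Ben-Eliezer, Hod and Lovett [3], which rests on a dimension bound for punctured Reed–Muller codes [9]. Independently, Golovnev et al. [6] used Hilbert functions to obtain dispersers at this entropy, and extractors with weaker parameters.

**Lower bound.** Theorem 1.2 of [1] says that every $f\in\mathcal P_r$ is constant on a $d$-local source of min-entropy at least $cr(dn\log n)^{1/r}$, provided that
$$2\le r\le c\log n,\qquad d\le n^{1/(r-1)-2^{-10r}}/\log n .$$
The proof extends a greedy argument of Cohen and Tal [4] by means of a low-weight Chevalley–Warning theorem. That theorem is derived from the Croot–Lev–Pach lemma [5], Warning's theorem and the Hamming bound for list decoding. I know of no other proof.

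### What is new

Call $a+\operatorname{span}(v_1,\dots,v_s)$ a *$d$-local affine subspace* if the $v_i$ are linearly independent and each coordinate is nonzero in at most $d$ of them. The uniform distribution on it is a $d$-local source of min-entropy $s$.

**Theorem A.** *Let $d,r\ge1$ and $M=n(2^d+d\log(dn))$. With probability at least $0.99$, a uniformly random $f\in\mathcal P_r$ satisfies*
$$\left|\Pr[f(X)=1]-\tfrac12\right|\le 2^{-H_\infty(X)/128}$$
*for every $d$-local source $X$ with $H_\infty(X)\ge2^{10}rM^{1/r}$.*

**Theorem B.** *Let $2\le r\le\frac1{10}\log n$ and $1\le d\le n^{1/(r-1)}$, and put $L=1+\log(n^{1/(r-1)}/d)$. Every $f\in\mathcal P_r$ is constant on a $d$-local affine subspace of dimension at least $2^{-9}r(dnL)^{1/r}$.*

These imply all the bounds for local sources displayed above (Section 4). Theorem A removes the factor $1/r$ from the error exponent in [2], and Theorem B allows a wider range of $d$ than [1]. The main contribution, however, is the two proofs, neither of which invokes a cited result.

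- **Upper bound.** We split the source in two and treat the larger and the smaller of the two biases separately. This one induction replaces the leftover hash lemma, the theorem of [3] and the dimension bound beneath it.
- **Lower bound.** We let the base point of the subspace move. Each step then needs only two solutions of a polynomial system that are close to *each other*, which the pigeonhole principle supplies. The proof in [1] needs a solution close to a *prescribed* one, and that is why it needs low-weight Chevalley–Warning and Croot–Lev–Pach.

**Borrowed ideas.** High moments of the bias are used in [3], and linear hashing of the source in [2]. The decomposition $f=u+\ell v$ below is Plotkin's classical one, familiar from recursive list decoding (e.g. [7]). Greedy growth of a subspace comes from [4]. Freezing coordinates and using sphere packing to gain the logarithm come from [1]. Moving the base point is in the spirit of Szemerédi's cube lemma.

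## 2. The upper bound

For a source $X$ and a function $g:\mathbb F_2^n\to\mathbb F_2$, let $\beta_X(g)=|\mathbb E(-1)^{g(X)}|$. For a random variable $B\ge0$, write $\|B\|_t=(\mathbb E B^t)^{1/t}$. Put
$$t(j,r)=2\sum_{i=0}^{r-1}\binom ji .$$

**Lemma 1.** *Let $m,j\ge0$ and $r\ge1$ be integers. Let $H_\infty(X)\ge2m$, let $g:\mathbb F_2^n\to\mathbb F_2$ be any function, and let $f$ be uniform in $\mathcal P_r$. Then*
$$\|\beta_X(f+g)\|_{t(j,r)}\le4^j\,2^{-m/16}.$$

*Proof.* For $x\ne y$, the map $f\mapsto f(x)+f(y)$ is a nonzero linear functional on $\mathcal P_r$, so its value is a uniform bit. Expanding the square therefore gives
$$\mathbb E_f\,\beta_X(f+g)^2=\sum_x\Pr[X=x]^2\le4^{-m}.\tag{1}$$
This proves the lemma when $j=0$ or $r=1$, since then $t(j,r)=2$. The case $m=0$ is trivial.

We induct on $m$, for all $j,r,X,g$ at once. Let $m,j\ge1$ and $r\ge2$. Put
$$t=t(j,r),\qquad t_0=t(j-1,r),\qquad t_1=t(j-1,r-1),\qquad A=4^j2^{-(m-1)/16}.$$
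By Pascal's rule, $t=t_0+t_1\ge4$.

*Split the source.* By (1) with $r=1$ and $g=0$, some $\ell\in\mathcal P_1$ has $\beta_X(\ell)\le\frac12$. So each value of $\ell(X)$ has probability in $[\frac14,\frac34]$. For $b=0,1$, let $X_b$ be $X$ conditioned on $\ell(X)=b$. Then $H_\infty(X_b)\ge2(m-1)$, so the induction hypothesis applies to $X_b$. With $B_b=\beta_{X_b}(f+g)$,
$$\beta_X(f+g)\le\tfrac34\max(B_0,B_1)+\tfrac14\min(B_0,B_1).\tag{2}$$

*The larger bias.* By induction,
$$\mathbb E\max(B_0,B_1)^t\le\mathbb EB_0^t+\mathbb EB_1^t\le2A^t .$$

*The smaller bias.* Sample $f$ as $u+\ell v$, where $u\in\mathcal P_r$ and $v\in\mathcal P_{r-1}$ are independent and uniform. This $f$ is uniform in $\mathcal P_r$, and
$$B_0=\beta_{X_0}(u+g),\qquad B_1=\beta_{X_1}\big(v+(u+g)\big).$$
Thus $B_0$ depends only on $u$. Apply the induction hypothesis twice with $j-1$ in place of $j$: first to $v$, with $u+g$ as the fixed function, and then to $u$. This gives
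$$\mathbb E\min(B_0,B_1)^t\le\mathbb E_u\!\left[B_0^{t_0}\,\mathbb E_vB_1^{t_1}\right]\le(A/4)^{t_0}(A/4)^{t_1}=(A/4)^t .$$

Finally, take $t$-norms in (2). By the triangle inequality and $t\ge4$,
$$\|\beta_X(f+g)\|_t\le\left(\tfrac34\cdot2^{1/4}+\tfrac1{16}\right)A<0.955\,A<2^{-1/16}A=4^j2^{-m/16}.\qquad\square$$

*Proof of Theorem A.* A $d$-local source reads at most $dn$ uniform bits. Each coordinate is specified by $d$ indices in $\{1,\dots,dn\}$ and a truth table. Hence there are at most $\big((dn)^d2^{2^d}\big)^n=2^M$ such sources.

Fix one with min-entropy $k\ge2^{10}rM^{1/r}$, and let $j=\lfloor k/128\rfloor\ge7rM^{1/r}$. Lemma 1 with $m=64j$ and $g=0$ gives $\|\beta_X(f)\|_{t(j,r)}\le2^{-2j}$. By Markov's inequality,
$$\Pr_f\big[\beta_X(f)>2^{-j}\big]\le2^{-j\,t(j,r)}\le2^{-7M},\tag{3}$$
because $j\,t(j,r)\ge j\binom j{r-1}\ge\binom jr\ge(j/r)^r\ge7M$. Outside this event,
$$\left|\Pr[f(X)=1]-\tfrac12\right|=\tfrac12\beta_X(f)\le2^{-j-1}\le2^{-k/128}.$$
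A union bound over the sources gives failure probability at most $2^{-6M}<0.01$. $\square$

## 3. The lower bound

**Lemma 2.** *Let $P:\mathbb F_2^N\to\mathbb F_2$ be nonzero of degree at most $D$, and suppose $\binom Nw>2^D$. Then $P$ equals $1$ at two distinct points at Hamming distance at most $2w$.*

*Proof.* Choose a monomial of largest degree in the multilinear form of $P$. It survives every assignment to the variables outside it, so each such assignment extends to a point where $P=1$. Hence there are at least $2^{N-D}$ such points. The balls of radius $w$ around them have total size greater than $2^N$, so two of the balls meet. $\square$

**Lemma 3.** *Let $r\ge2$, $k\ge0$ and $d,w\ge1$ be integers such that*
$$kw\le\frac{dn}4\qquad\text{and}\qquad D:=r\sum_{i=0}^{r-1}\binom ki<w\log\frac n{4w}.\tag{4}$$
*Then every $f\in\mathcal P_r$ is constant on a $d$-local affine subspace of dimension $k+1$.*

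*Proof.* The second condition implies $w<n/4$. Since $\log z\le z$, it also implies $k\le D<n/4$.

Suppose $f$ is constant on a $d$-local affine subspace $a+V$ whose basis $v_1,\dots,v_s$ consists of vectors of weight at most $2w$. This holds trivially for $s=0$. We show that whenever $s\le k$, we can add one more such vector, possibly changing $a$.

*Freeze some coordinates.* Freeze $s$ coordinates onto which $V$ projects injectively. Also freeze every coordinate that is already nonzero in $d$ of the $v_i$. There are at most $2ws/d\le n/2$ of the latter, so $N\ge n/4$ coordinates remain free. Let $Q\cong\mathbb F_2^N$ be the set of points that agree with $a$ on the frozen coordinates.

*Describe all valid base points.* Expand in the variables $y\in\mathbb F_2^s$:
$$f\Big(x+\sum_{i=1}^sy_iv_i\Big)+f(a)=\sum_{S\subseteq\{1,\dots,s\},\ |S|\le r}c_S(x)\prod_{i\in S}y_i .$$
The left side has degree at most $r$ in $(x,y)$, so $\deg c_S\le r-|S|$. Therefore $P=\prod_S(1+c_S)$ has degree at most $\sum_S(r-|S|)\le D$. Moreover, $P(x)=1$ exactly when $f$ takes the value $f(a)$ throughout $x+V$. In particular $P(a)=1$, so $P$ is nonzero on $Q$.

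*Choose two that are close.* We have $\binom Nw\ge(n/(4w))^w>2^D$. Lemma 2 gives distinct points $a',a'+v\in Q$ at which $P=1$, with $v$ of weight at most $2w$. So $f$ is constant on
$$(a'+V)\cup(a'+v+V)=a'+\operatorname{span}(v_1,\dots,v_s,v).$$
The vector $v$ is nonzero and vanishes on all frozen coordinates. Hence $v\notin V$, and each coordinate is still nonzero in at most $d$ basis vectors. $\square$

It remains to choose $k$ and $w$.

*Proof of Theorem B.* Put
$$K=(dnL)^{1/r},\qquad c=2^{-9},\qquad k=\lfloor crK\rfloor,\qquad w=\Big\lfloor\frac{dn}{4rK}\Big\rfloor .$$
Since $k+1>crK$, it suffices to verify $w\ge1$ and (4). The condition $kw\le dn/4$ is immediate.

We have $n\ge2^{20}$ and $1\le L\le1+\log n$, so $dn/K\ge\sqrt{n/L}\ge\log n\ge4r$. Hence $w\ge1$, and
$$w\ge\frac{dn}{8rK}=\frac{K^{r-1}}{8rL}.$$
By the definition of $L$, we have $(K/d)^r=L\,2^{(L-1)(r-1)}$. Thus $K/d\ge2^{(L-1)/2}$, and $n/(4w)\ge rK/d\ge2^{L/2}$. Combining these bounds,
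$$w\log\frac n{4w}\ge\frac{K^{r-1}}{16r}.$$
On the other hand, $cK\ge cn^{1/r}\ge1$, so
$$D\le r\sum_{i=0}^{r-1}\frac{(crK)^i}{i!}\le re^r(cK)^{r-1}<\frac{K^{r-1}}{16r}.$$
The last step is the inequality $16r^2e^r<512^{r-1}$. It holds at $r=2$, where the left side is less than $473$. Increasing $r$ by one multiplies the left side by less than $7$, so it holds for all $r\ge2$. This proves (4). $\square$

## 4. Recovering the original statements

**Upper bounds.** Since $d\log d\le2^d$, we have $M\le2(2^dn+dn\log n)$. So Theorem A gives the local-source bound of [2], with error $2^{-k/128}$. Also $M\le3\cdot2^dn\log n$, so Theorem A applies whenever
$$k\ge3\cdot2^{10}\,r\,(2^dn\log n)^{1/r}.$$
This implies Theorem 1.1 of [1] and part 1 of the Main Theorem.

**Theorem 1.2 of [1].** Its hypothesis on $d$ gives $L\ge2^{-10r}\log n$. Theorem B then yields min-entropy at least $2^{-19}r(dn\log n)^{1/r}$. So that theorem holds with $c=2^{-19}$.

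**Part 2 of the Main Theorem.** A $1$-local source is $d$-local, so we may take $d=1$.

- If $n\ge2^{10r}$, apply Theorem B. Here $L\ge(\log n)/r$, so the min-entropy is at least $2^{-9}(n\log n)^{1/r}$.
- If $2\le n<2^{10r}$, choose two distinct points at which $f$ agrees. The uniform distribution on them is $1$-local, with min-entropy $1\ge2^{-20}(n\log n)^{1/r}$.

This completes the proof of the Main Theorem. $\square$

**Auxiliary results that are bypassed.** We do not reprove the low-weight Chevalley–Warning theorem, and our subspace need not pass through a prescribed point, as the one constructed in [1] does. Also, for growing $r$, the single-source tail bound in [2, 3] has a smaller failure probability than (3), at a larger error. None of these features is needed for the Main Theorem or for its versions with growing $d$ and $r$.

## References

1. O. Alrabiah, E. Chattopadhyay, J. Goodman, X. Li, J. Ribeiro. Low-degree polynomials extract from local sources. ICALP 2022. arXiv:2205.13725.
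2. O. Alrabiah, J. Goodman, J. Mosheiff, J. Ribeiro. Low-degree polynomials are good extractors. RANDOM 2025. arXiv:2405.10297.
3. I. Ben-Eliezer, R. Hod, S. Lovett. Random low-degree polynomials are hard to approximate. *Computational Complexity* 21 (2012).
4. G. Cohen, A. Tal. Two structural results for low degree polynomials and applications. RANDOM 2015. arXiv:1404.0654.
5. E. Croot, V. Lev, P. Pach. Progression-free sets in $\mathbb Z_4^n$ are exponentially small. *Annals of Mathematics* 185 (2017).
6. A. Golovnev, Z. Guo, P. Hatami, S. Nagargoje, C. Yan. Hilbert functions and low-degree randomness extractors. RANDOM 2024. arXiv:2405.10277.
7. P. Gopalan, A. Klivans, D. Zuckerman. List-decoding Reed–Muller codes over small fields. STOC 2008.
8. T. Kaufman, S. Lovett, E. Porat. Weight distribution and list-decoding size of Reed–Muller codes. *IEEE Transactions on Information Theory* 58 (2012).
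9. P. Keevash, B. Sudakov. Set systems with restricted cross-intersections and the minimum rank of inclusion matrices. *SIAM Journal on Discrete Mathematics* 18 (2005).
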